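\documentclass[onecolumn,12pt]{IEEEtran}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{cor}{Corollary}
\newtheorem{prop}{Proposition}
\newcommand{\E}{\mathbb E}
\newcommand{\Prob}{\mathbb P}
\newcommand{\ind}{\mathbb I}
\newcommand{\M}{\mathcal M}
\newcommand{\osc}{\operatorname{osc}}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title{The Exact Threshold for Zero-Waiting Load Balancing with General and Heavy-Tailed Service Times}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We determine when load balancing over $N$ servers with infinite buffers achieves asymptotic zero waiting at steady state. The load $\lambda$ may tend to one at any rate. The service time has mean one and a positive bounded hazard rate, and its variance may be infinite. Let $R$ be the stationary residual service time. Under join-the-shortest-queue (JSQ), idle-one-first (I1F), and power-of-$d$-choices (Po$d$) with $d(1-\lambda)\to\infty$, the waiting probability vanishes if and only if
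$$\E\min\{R,(1-\lambda)^{-1}\}=o\big(N(1-\lambda)\big).$$
Zero waiting is therefore insensitive to the service distribution up to the Halfin--Whitt regime, and no further. For $\lambda=1-N^{-\alpha}$ and a power tail of index $\nu\in(1,2)$, it holds exactly when $\alpha<1/(3-\nu)$. For $1/(3-\nu)<\alpha<1$, the waiting time under JSQ grows polynomially in $N$, and after scaling it converges to the supremum of a fractional Brownian motion with negative drift. The proofs rest on a Liouville theorem for the fluid dynamics, which replaces monotonicity.
\end{abstract}

\section{Introduction}
A large data center is expected to keep almost all of its servers busy and still start almost every job on arrival. With exponential service times, simple dispatching rules do both: JSQ has vanishing waiting probability at load $1-N^{-\alpha}$ for every $\alpha<1$ \cite{LY20,LY22}. Job sizes in computing systems, however, are often heavy-tailed. This paper asks: {\em for a given service distribution, how much spare capacity does load balancing need in order to eliminate waiting?}

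We give a necessary and sufficient condition. With finite variance, any diverging number of spare servers is enough. With infinite variance, the number needed depends on the tail and can be almost $\sqrt N$. We also find the limiting steady state of JSQ when the condition fails.

\subsection{Related Work}
For exponential service times, the many-server regimes are well understood. These include the sub-Halfin--Whitt regime $\alpha<1/2$ \cite{LY20}, the Halfin--Whitt regime $\alpha=1/2$ \cite{EG18,Bra20}, the range $1/2<\alpha<1$ \cite{LY22,ZBM}, and the nondegenerate slowdown regime $\alpha=1$ \cite{GW19}. You \cite{You26} recently obtained stationary limits in the last three regimes for a broad class of policies.

Less is known for other distributions. At a fixed load, zero waiting under join-the-idle-queue (JIQ) was proved for decreasing hazard rates in \cite{Sto15}, and for general distributions with $\lambda<1/2$ in \cite{FS17}. Po$d$ with fixed $d$ was studied in \cite{BLP12,BLP13}, where heavy tails were shown to change the decay of the queue-length distribution. In heavy traffic, Liu, Gong and Ying proved zero waiting for Coxian-2 service times \cite{LGY20}, and later for Coxian distributions with finitely many phases \cite{LGY22}. Both papers assume $\alpha<1/2$ and finite buffers, and \cite{LGY22} leaves arbitrary distributions and infinite buffers open. We know of no earlier steady-state result for these policies with non-exponential service times and $1/2\le\alpha<1$.

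Several of our ingredients come from earlier work. The convolution identity in Section \ref{sec:conv} is a stationary form of Reed's representation of the $G/GI/N$ queue \cite{Reed09}; see \cite{GL17} for that queue with heavy tails in the Halfin--Whitt regime. The fast dynamics of the idle servers were used for exponential service in \cite{GW19,LY22,You26}, and our policy set is modeled on that of \cite{LY22}. Fractional Brownian motion is a known limit of heavy-tailed infinite-source traffic \cite{MRRS02}, and the storage process that it drives was introduced by Norros \cite{Nor94}. Truncated variation is due to {\L}ochowski \cite{Loc08}.

\subsection{Main Contributions}
\begin{itemize}
\item Theorem \ref{thm:main} characterizes zero waiting for a policy set that contains JSQ, I1F and Po$d$. It allows infinite buffers, infinite variance, and every load sequence tending to one.
\item Theorem \ref{thm:limit} describes JSQ beyond the threshold. The waiting time diverges, and for regularly varying tails its limit law is that of fractional Brownian storage.
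\item Corollary \ref{cor} shows that the Halfin--Whitt regime is the exact boundary of large-system insensitivity.
\item Proposition \ref{prop} shows that the dependence on the tail is a property of these policies. A deliberately unbalanced policy has vanishing waiting probability whenever $N(1-\lambda)\to\infty$.
\end{itemize}

\section{Model and Main Results}
There are $N$ servers, each with an infinite first-come-first-served buffer. Jobs arrive as a Poisson process and are dispatched immediately. The load $\lambda=\lambda_N<1$ tends to one. We write
$$\eps=1-\lambda,\qquad \Lambda=\lambda N\ \text{(arrival rate)},\qquad \Delta=\eps N\ \text{(spare capacity)}.$$

Service times are i.i.d.\ copies of a random variable $S$ with mean one, density $g$ and tail $\bar G(x)=\Prob(S>x)$. Throughout, we assume that the hazard rate $h=g/\bar G$ satisfies
\begin{equation}
0<h(x)\le \bar h<\infty\qquad\text{for all }x>0. \label{eq:haz}
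\end{equation}
This covers all phase-type distributions and the lognormal, Pareto (Lomax) and log-logistic distributions with finite mean. Let $R$ have density $\bar G$, and define
$$\theta(t)=\Prob(R>t),\qquad v(t)=\int_0^t\theta=\E\min\{R,t\},\qquad V(t)=2\Lambda\int_0^t v .$$
The function $V$ is convex, $\Lambda t v(t)\le V(t)\le 2\Lambda t v(t)$, and $V(t)/t^2$ decreases continuously from $\Lambda$ to $0$.

The state consists of the number of jobs $X_i$ at each server $i$ and the elapsed service time $a_i$ at each busy server. Let $I$ be the number of idle servers, $F_j$ the number of servers with at least $j$ jobs, $F=F_2$, and $Q=\sum_i(X_i-1)^+$ the number of waiting jobs.

A policy chooses a server with probabilities that depend on the state. Let $p_j$ be the probability, given the state, that it chooses a server with at least $j$ jobs. The set $\Pi$ consists of the sequences of policies, indexed by $N$, that satisfy
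\begin{align}
&\sup\{p_1:\ I\ge\gamma\Delta\}\to0\quad\text{for every }\gamma>0, \label{P1}\\
&\sup\{p_2:\ F<N/2\}=o(\eps). \label{P2}
\end{align}

The results hold for every stationary distribution of the system; for existence under JSQ and Po$d$, see \cite{Bra11}. At steady state, $\mathcal W$ is the event that an arriving job is sent to a busy server, and $W$ is its waiting time. All limits are taken as $N\to\infty$.

\begin{theorem}\label{thm:main}
Define
$$\kappa_N=\frac{v(1/\eps)}{\Delta}=\frac{\E\min\{R,(1-\lambda)^{-1}\}}{N(1-\lambda)}.$$
Under any policy in $\Pi$, $\Prob(\mathcal W)\to0$ if and only if $\kappa_N\to0$.
\end{theorem}

To interpret $\kappa_N$, note that the spare capacity takes time $1/\eps$ to clear one job per server. Over that time, the work demanded of the servers fluctuates by about $N\sqrt{\kappa_N}$. The set $\Pi$ contains the following policies.
\begin{itemize}
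\item {\bf JSQ}, with any tie-breaking rule, and {\bf I1F}, which prefers idle servers and then servers with one job. Both suprema are zero.
\item {\bf Po$d$}, which picks the shortest of $d$ queues sampled with replacement, provided $d\eps\to\infty$. The suprema are at most $e^{-\gamma d\eps}$ and $2^{-d}$. The condition $d\eps\to\infty$ is also necessary for zero waiting, because $\Prob(\mathcal W)=\E(1-I/N)^d\ge\lambda^d$.
\end{itemize}

The second theorem describes JSQ when zero waiting fails. Let $B_H$ be a standard fractional Brownian motion with Hurst index $H$, and let
$$Z_H=\sup_{t\ge0}\,(B_H(t)-t).$$
This variable is positive and has finite mean.

\begin{theorem}\label{thm:limit}
Consider JSQ with $\Delta\to\infty$.
\begin{enumerate}[(a)]
\item If $\kappa_N\to\infty$, then $\min_iX_i\to\infty$ and $W\to\infty$ in probability.
\item Let $v$ be regularly varying with index $2H-1$, where $1/2\le H<1$. Suppose that $\Delta^2<\Lambda$, and define $w_N>0$ by $V(w_N/\eps)=(Nw_N)^2$. If $w_N\to w\in(0,\infty)$, then, jointly in $j\ge1$,
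$$F_{j+1}/N\ \Rightarrow\ \min\{1,(wZ_H-j+1)^+\}.$$
If $w_N\to\infty$, then $W/w_N\Rightarrow Z_H$.
\end{enumerate}
\end{theorem}

\begin{cor}\label{cor}
The following hold under any policy in $\Pi$.
\begin{enumerate}[(i)]
\item If $\E S^2<\infty$, zero waiting holds if and only if $N(1-\lambda)\to\infty$.
\item Zero waiting holds for every distribution satisfying \eqref{eq:haz} if and only if $\liminf\sqrt N(1-\lambda)>0$.
\item Let $\bar G(x)\sim cx^{-\nu}$ with $1<\nu<2$, and let $\lambda=1-N^{-\alpha}$ with $0<\alpha<1$. Zero waiting holds if and only if $\alpha<1/(3-\nu)$. If $\alpha>1/(3-\nu)$, then under JSQ
$$N^{-\frac{(3-\nu)\alpha-1}{\nu-1}}\,W\ \Rightarrow\ \left(\frac{2c}{(\nu-1)(2-\nu)(3-\nu)}\right)^{\frac1{\nu-1}}Z_{(3-\nu)/2}.$$
\end{enumerate}
\end{cor}

\begin{prop}\label{prop}
Some sequence of policies, not necessarily in $\Pi$, achieves $\Prob(\mathcal W)\to0$ if and only if $\Delta\to\infty$.
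\end{prop}

For example, take $\nu=3/2$ and $\lambda=1-N^{-3/4}$. Under JSQ a typical job waits for a time of order $N^{1/4}$. With exponential service times, or under the policy of Proposition \ref{prop}, a typical job does not wait at all. The corollary and the proposition are proved in Appendix \ref{app:cor}.

\section{Proof of Theorem \ref{thm:main}}
The proof has three ingredients. An exact identity expresses a moving average of $Q$ through the idleness and a noise term. A local equilibrium argument shows that idleness is negligible unless $F$ is small. An estimate in truncated variation then removes the moving average. Since $\E Q$ may be infinite, we work only with increments of $Q$.

We take the stationary process to be indexed by $\mathbb R$, and assume \eqref{P1} and $\lambda\ge1/2$. Constants $c,C>0$ do not depend on $N$. An event holds {\em with overwhelming probability} (w.o.p.) if its probability is at least $1-e^{-cN}$ for large $N$. The oscillation $\osc Z$ of a path on an interval is its supremum minus its infimum.

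\subsection{Convolution Identity}\label{sec:conv}
Let $A$ count arrivals and $K$ count starts of service, so that $dQ=dA-dK$. The intensity of $K$ is at most $c_0N$, where $c_0=1+\bar h$. The increment $Q(t)-Q(0)$ is integrable and is a difference of identically distributed variables, so its mean is zero. Hence $K$ has rate $\Lambda$. Equating the rates of upward and downward jumps of $Q$ gives
\begin{equation}
\Lambda\,\Prob(\mathcal W)=\E\sum_{i:X_i\ge2}h(a_i). \label{eq:wait}
\end{equation}

Let $s_j$ be the starting times of services and $S_j$ their durations. For a bounded function $f$ with $\int\E|f(s,S)|\,ds<\infty$, put $\bar f(s)=\E f(s,S)$ and
$$\M(f)=\int\bar f(s)\,(dA(s)-\Lambda\,ds)+\sum_j\big[f(s_j,S_j)-\bar f(s_j)\big].$$
Rearranging,
\begin{equation}
\sum_jf(s_j,S_j)=\Lambda\int\bar f-\int\bar f\,dQ+\M(f). \label{eq:gen}
\end{equation}

\begin{lemma}\label{lem:noise}
The variable $\M(f)$ has mean zero and variance $\sigma^2(f)=\Lambda\int\E f(s,S)^2ds$. If $|f|\le M$, then $\E e^{z\M(f)}\le e^{Cz^2\sigma^2(f)}$ for $|z|\le1/(8M)$, where $C$ depends only on $\bar h$.
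\end{lemma}

Let $\xi(t)=\M(f)$ for $f(s,x)=\ind\{s\le t<s+x\}$. For this $f$ the left side of \eqref{eq:gen} is $N-I(t)$, so
\begin{equation}
\int_{(-\infty,t]}\bar G(t-s)\,dQ(s)=\xi(t)-\Delta+I(t). \label{eq:conv}
\end{equation}
In particular $\E I=\Delta$. With $\Xi(t)=\int_0^t\xi$, integration gives
\begin{equation}
\int_0^\infty\bar G(a)\,[Q(t-a)-Q(-a)]\,da=\Xi(t)-\Delta t+\int_0^tI. \label{eq:int}
\end{equation}
By Lemma \ref{lem:noise} and polarization, $\E\xi(s)\xi(t)=\Lambda\theta(|t-s|)$. Thus $\E\,\Xi(t)^2=V(t)$ under every policy.

For a path $Z$ on $[0,T]$ and $r>0$, the truncated variation is
$$\|Z\|_r=\sup\sum_l\big(|Z(t_l)-Z(u_l)|-r\big)^+,$$
where the supremum is over finite families of non-overlapping intervals $[u_l,t_l]\subset[0,T]$. It is nonincreasing in $r$ and is at most the total variation. It also satisfies
$$\osc Z\le r+\|Z\|_r,\qquad \|Z+Z'\|_{r+r'}\le\|Z\|_r+\|Z'\|_{r'},\qquad \Big\|\int Z_a\,\mu(da)\Big\|_{r|\mu|}\le\int\|Z_a\|_r\,\mu(da),$$
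where $\mu$ is a positive measure of mass $|\mu|$.

\begin{lemma}\label{lem:chain}
For $0\le t\le T$ and $r>0$,
$$\E\,\Xi(t)^4\le C(t/T)^2\,(V(T)^2+T^4),\qquad \E\|\Xi\|_r\le Cr^{-3}(V(T)^2+T^4).$$
Moreover, $\E\sup_{[0,T]}\Xi^4\le C(V(T)^2+T^4)$.
\end{lemma}

Lemmas \ref{lem:noise} and \ref{lem:chain} are proved in Appendix \ref{app:noise}.

\subsection{Local Equilibrium}
Dividing \eqref{eq:conv} by $N$ leads to a deterministic problem, in which $q$ is the scaled change of $Q$ and $\iota$ is the fraction of idle servers. The next lemma says that this problem has only trivial solutions. It does not assume that $q$ is bounded, which matters because $Q/N$ need not be tight.

\begin{lemma}[A Liouville Theorem]\label{lem:liou}
Let $q:\mathbb R\to\mathbb R$ be Lipschitz, and let $\iota(t)=q(t)-\E q(t-S)$. Suppose that $\iota\ge0$, and that $q$ is nonincreasing on every interval on which $\iota>0$. Then $q$ is constant.
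\end{lemma}

The next three lemmas follow from it in turn.

\begin{lemma}\label{lem:flat}
For all $\eta,L>0$, w.o.p.\ $\sup_{|t|\le L}|Q(t)-Q(0)|\le\eta N$.
\end{lemma}

\begin{lemma}\label{lem:haz}
For every $\delta\in(0,1)$ there is $c_\delta>0$ such that w.o.p.\ every set $\mathcal A$ of at least $\delta N$ busy servers satisfies
$$\sum_{i\in\mathcal A}h(a_i)\ge c_\delta N,\qquad \sum_{i\notin\mathcal A,\ X_i\ge1}h(a_i)\le\Lambda-c_\delta N.$$
\end{lemma}

\begin{lemma}\label{lem:idle}
If $\Delta\to\infty$, then $\E[I\,\ind\{F\ge\delta N\}]=o(\Delta)$ for every $\delta\in(0,1)$.
\end{lemma}

Lemmas \ref{lem:liou}--\ref{lem:idle} are proved in Appendix \ref{app:local}.

\subsection{Reduction to a Single Queue}
Define an error process $\mathcal E$ by
\begin{equation}
Q(t)-Q(0)=\Xi(t)-\Delta t+\int_0^tI+\mathcal E(t). \label{eq:pool}
\end{equation}

\begin{lemma}\label{lem:pool}
Let $T=T_N$ and $b=b_N$ satisfy $b\ge cN$, $T=o(b)$ and $\Delta T+\sqrt{V(T)}=O(b)$. Then, on $[0,T]$, we have $\E\|Q\|_b=O(b)$ and $\E\|\mathcal E\|_{\eta b}=o(b)$ for every $\eta>0$. In particular, $\E\osc Q=O(b)$ and $\E\osc\mathcal E=o(b)$.
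\end{lemma}

\begin{proof}
Put $Z_a(t)=Q(t)-Q(t-a)$. By \eqref{eq:int},
$$\mathcal E(t)=\int_0^\infty\bar G(a)\,[Z_a(t)-Z_a(0)]\,da.$$
Split this integral at a point $L$ with $2\theta(L)\le\eta/2$.

For $a\le L$, subtract from $Z_a$ its truncation to $[-\eta b/4,\eta b/4]$. Then $\|Z_a\|_{\eta b/2}$ is at most the total variation of the remainder. On any unit interval, the remainders for all $a\le L$ vanish w.o.p.\ by Lemma \ref{lem:flat}. The number of jumps on that interval has second moment $O(N^2)$. By the Cauchy--Schwarz inequality, uniformly in $a\le L$,
$$\E\|Z_a\|_{\eta b/2}\le C(T+1)Ne^{-cN}=o(b).$$
For $a>L$, stationarity gives $\E\|Z_a\|_{2b}\le2\E\|Q\|_b$. Therefore
\begin{equation}
\E\|\mathcal E\|_{\eta b}\le2\theta(L)\,\E\|Q\|_b+o(b). \label{eq:self}
\end{equation}
Take $\eta=1/2$. By \eqref{eq:pool}, Lemma \ref{lem:chain} and $\E I=\Delta$,
$$\E\|Q\|_b\le\E\|\Xi\|_{b/2}+2\Delta T+\E\|\mathcal E\|_{b/2}\le Cb+\tfrac14\E\|Q\|_b .$$
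Since $\E\|Q\|_b\le2\Lambda T$ is finite, it is $O(b)$. Substitute this in \eqref{eq:self} and let $L\to\infty$.
\end{proof}

The noise is asymptotically Gaussian, as shown in Appendix \ref{app:noise}.

\begin{lemma}\label{lem:clt}
Fix $n$. Let the intervals $J_1,\dots,J_n$ and the numbers $c_1,\dots,c_n$ depend on $N$, with $c_l=O(1/N)$ and $c_l|J_l|\to0$. If the variance of $\sum_lc_l\int_{J_l}\xi$ tends to $\sigma^2<\infty$, then this sum converges in distribution to $\mathcal N(0,\sigma^2)$.
\end{lemma}

\subsection{Proof of Theorem \ref{thm:main}}
Let $U(t)$ count the jobs that arrive in $(0,t]$, find $F<N/2$, and are sent to a server with at least two jobs. By \eqref{P2}, $\E U(t)=o(\Delta)\,t$. The quantity $Q-F=\sum_i(X_i-2)^+$ increases only when a job joins a server with at least two jobs. So if $F<N/2$ on $[s,t)$, then
\begin{equation}
F(t)-F(s)\ge Q(t)-Q(s)-(U(t)-U(s)). \label{eq:F}
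\end{equation}

{\bf Sufficiency.} Suppose that $\kappa_N\to0$, which implies $\Delta\to\infty$. Take $T=1/\eps$ and $b=N$. Then $\Delta T=N$, $T=o(N)$ and $V(T)\le2\kappa_NN^2=o(N^2)$.

Fix $\delta\in(0,1/2)$ and $\eta\in(0,\delta/4)$. Let $Y(t)=\int_0^tI\,\ind\{F<\eta N\}$, and define $Z$ by
$$Q(t)-Q(0)-U(t)=Y(t)-\Delta t+Z(t).$$
By \eqref{eq:pool}, $Z=\Xi+\mathcal E+\int I\,\ind\{F\ge\eta N\}-U$. Lemmas \ref{lem:chain}, \ref{lem:idle} and \ref{lem:pool} give
$$\E\|Z\|_{\eta N}=o(N),\qquad \E Y(T)=N-o(N).$$

Call a maximal subinterval of $[0,T)$ on which $F<\delta N$ a {\em stretch} if it contains a time with $F<\eta N$. Let $n$ be the number of stretches. For a given stretch, let $u$ be its left endpoint, and let $s$ and $t$ be the infimum and supremum of its times with $F<\eta N$.

We first bound $n$. If $u>0$, then $F(u)\ge\delta N-1$, and \eqref{eq:F} on $[u,s]$ gives
$$(\delta-\eta)N-1\le\Delta(s-u)+|Z(s)-Z(u)|.$$
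Summing over stretches, $(n-1)((\delta-2\eta)N-1)\le N+\|Z\|_{\eta N}$. Hence $\E n\le1+4/\delta$ for large $N$.

Next, $F(t)\le\eta N+1$, so \eqref{eq:F} on $[s,t]$ gives
$$Y(t)-Y(s)\le\eta N+1+\Delta(t-s)+|Z(t)-Z(s)|.$$
The process $Y$ increases only on these intervals. Therefore
$$Y(T)\le\Delta\int_0^T\ind\{F<\delta N\}+n(2\eta N+1)+\|Z\|_{\eta N}.$$
Taking expectations and dividing by $N$,
$$1\le\liminf\Prob(F<\delta N)+2\eta(1+4/\delta).$$
Let $\eta\to0$. Since $\delta$ is arbitrary, $\E F=o(N)$, and \eqref{eq:wait} gives $\Prob(\mathcal W)\le\bar h\,\E F/\Lambda\to0$.

{\bf Necessity.} Suppose that $\Prob(\mathcal W)\to0$. Under any policy, $\Prob(I=0)\le\Prob(\mathcal W)$. Balancing the transitions of $I$ between $j$ and $j+1$ gives
\begin{equation}
\Lambda\big(\Prob(I=j+1)-\Prob(\mathcal W)\big)\le\bar hN\,\Prob(I=j). \label{eq:cross}
\end{equation}
By induction, $\Prob(I=j)\to0$ for every $j$, so $\Delta=\E I\to\infty$.

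Assume that $\kappa_N\ge\kappa>0$ along a subsequence. Then $V(1/\eps)\ge\kappa N^2/2$, so there is $T\le1/\eps$ with $V(T)=\kappa N^2/2$. Apply Lemma \ref{lem:pool} on $[0,2T]$ with $b=N$. By \eqref{eq:F}, with probability tending to one,
\begin{equation}
F(t)-F(s)\ge\Xi(t)-\Xi(s)-\Delta(t-s)-N/10 \label{eq:Flow}
\end{equation}
for all $[s,t)\subset[0,2T]$ on which $F<N/2$.

By Lemma \ref{lem:clt}, $\Prob(\Xi(T)\ge3N)$ tends to some $\pi_0>0$. By Lemma \ref{lem:chain} and Kolmogorov's criterion, $\Xi(T\cdot)/N$ is tight in $C[0,2]$. So there is $\zeta\in(0,1/10]$ such that, with probability at least $\pi_0/2$ for large $N$, three things hold: inequality \eqref{eq:Flow}, $\Xi(T)\ge3N$, and $|\Xi(t)-\Xi(s)|\le N/10$ for all $s,t\in[0,2T]$ with $|t-s|\le\zeta T$.

On this event $F(\tau)\ge N/2$ for some $\tau\le T$, because otherwise \eqref{eq:Flow} would give $F(T)>N$. Let $t\in[\tau,\tau+\zeta T]$. If $F(t)<N/2$, apply \eqref{eq:Flow} from the last time that $F$ fell below $N/2$. This gives $F(t)\ge N/2-1-3N/10\ge N/6$. Thus $F\ge N/6$ throughout $[\tau,\tau+\zeta T]$, and stationarity yields $\Prob(F\ge N/6)\ge\zeta\pi_0/4$. By \eqref{eq:wait} and Lemma \ref{lem:haz}, $\Prob(\mathcal W)$ is bounded away from zero along the subsequence. This is a contradiction. \hfill$\square$

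\section{Proof of Theorem \ref{thm:limit}}
In this section the policy is JSQ and $\Delta\to\infty$. Write $m=\min_iX_i$ and $Q_i=(X_i-1)^+$.

\subsection{State Space Collapse}
A few servers with very long jobs may hold most of $Q$, so $Q/N$ need not be the typical queue length. We use a quantile instead. For $\delta\in(0,1)$, let
$$k_\delta=\max\{k\ge0:F_{k+1}\ge\delta N\},\qquad D_\delta=\sum_i(k_\delta-X_i)^+,$$
with $k_\delta=0$ if the set is empty. Fewer than $\delta N$ servers have more than $k_\delta+1$ jobs, and $m\ge k_\delta-D_\delta$.

\begin{lemma}\label{lem:ssc}
For each $\delta$, the variables $D_\delta$ are tight as $N\to\infty$.
\end{lemma}

\begin{lemma}\label{lem:path}
Let $M=\max_{[s,t]}m$. Then $Q_i(u')\le\max\{Q_i(u),M\}$ for $s\le u\le u'\le t$. If also $F_{k+1}(t)\le\delta N$, where $k\ge1$ and $\delta\le1/4$, then
$$M\le k+1+\frac2N\osc_{[s,t]}Q,\qquad Q(t)-\min_{[s,t]}Q\le(k-1)N+\delta NM.$$
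\end{lemma}

Both lemmas are proved in Appendix \ref{app:ssc}.

\subsection{Proof of Part (a)}
Let $\phi(t)=V(t)/t^2$. We have $\phi(1/\eps)/\Delta^2\ge\lambda\kappa_N\to\infty$. For fixed $n$ we can therefore choose $1/\eps=T_1<\dots<T_n$ with $\phi(T_{l+1})/\phi(T_l)\to0$ and $\phi(T_n)/\Delta^2\to\infty$. Put $b_l=\sqrt{V(T_l)}$. Each of $N$, $T_l$ and $\Delta T_l$ is $o(b_l)$.

For $l<l'$, the covariance of $\Xi(-T_l)/b_l$ and $\Xi(-T_{l'})/b_{l'}$ is nonnegative and at most
$$\frac{2\Lambda T_l\,v(T_{l'})}{b_lb_{l'}}\le2\sqrt{\phi(T_{l'})/\phi(T_l)}\to0.$$
By Lemmas \ref{lem:pool} and \ref{lem:clt}, the variables $(Q(0)-Q(-T_l))/b_l$ converge jointly to independent standard normal variables.

If $k_\delta<k$ at time $0$ and $\delta\le1/4$, then Lemma \ref{lem:path} gives, for every $l$,
$$Q(0)-Q(-T_l)\le2kN+2\delta\osc_{[-T_l,0]}Q.$$
This oscillation has mean $O(b_l)$. By Markov's inequality,
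$$\limsup\Prob(k_\delta<k)\le\Prob(\mathcal N(0,1)\le1)^n+C_n\delta$$
for every $k$. The right side is small for large $n$ and then small $\delta$. Since $m\ge k_\delta-D_\delta$, Lemma \ref{lem:ssc} shows that $m\to\infty$ in probability. An arriving job waits for at least $m-1$ complete services, so $W\to\infty$ in probability. \hfill$\square$

\subsection{Proof of Part (b)}
Let $T=w_N/\eps$ and $b=Nw_N=\Delta T=\sqrt{V(T)}$. By Lemmas \ref{lem:idle} and \ref{lem:ssc}, we can choose $\delta=\delta_N\ge1/N$ tending to zero so slowly that
$$\E[I\,\ind\{F\ge\delta N\}]=o(\Delta)\qquad\text{and}\qquad D_\delta=o_P(N).$$
Define
$$q(t)=\frac{Q(Tt)-Q(0)}b,\qquad x(t)=\frac{\Xi(Tt)}b-t,\qquad y(t)=\frac1b\int_0^{Tt}I\,\ind\{F<\delta N\}.$$
Regular variation gives $V(Tt)/V(T)\to t^{2H}$. By Lemmas \ref{lem:chain} and \ref{lem:clt}, $x(t)$ converges in distribution to $B_H(t)-t$ uniformly on compact sets, with uniformly integrable suprema.

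Fix $L$ and work on $[-L,L]$. Below, $e_N$ denotes nonnegative random variables that do not depend on time and satisfy $\E e_N\to0$. By Lemma \ref{lem:pool}, $|q-x-y|\le e_N$ and $\E\osc q=O(1)$.

Call $t$ a {\em low time} if $F(Tt)\le2\delta N$. If $y(t)>y(s)$ for $s<t$, then the first time at which $y$ reaches $y(t)$ is low. Lemma \ref{lem:path} with $k=1$ gives
\begin{equation}
q(t)\le q(u)+e_N\qquad\text{whenever $t$ is low and $u\le t$}. \label{eq:low}
\end{equation}

{\bf Step 1: $q$ follows the reflection of $x$.} Let $r(t)=-\min_{[-L,t]}x$ and $z=x+r$. We claim that
\begin{equation}
y(t)-y(s)\le r(t)-r(s)+e_N\qquad\text{for all }s\le t. \label{eq:reg}
\end{equation}
We may assume that $y(t)>y(s)$. Choose a low time $t'\in(s,t]$ with $y(t')=y(t)$, and choose $u\le s$ with $x(u)=-r(s)$. Then
$$y(t)-y(s)\le y(t')-y(u)\le q(t')-q(u)+x(u)-x(t')+e_N,$$
and \eqref{eq:low} proves the claim.

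By \eqref{eq:reg}, $q-z$ is nonincreasing up to an error $e_N$. For $J<L$, let $O_N=\osc_{[-J,J]}(q-z)$. Since $\E q(t)=0$,
$$\E O_N\le\E z(J)-\E z(-J)+o(1)\ \longrightarrow\ \mu(L+J)-\mu(L-J),$$
where $\mu(t)=\E\sup_{0\le s\le t}(B_H(s)-s)$. As $\mu(t)$ increases to $\E Z_H<\infty$,
\begin{equation}
\lim_{L\to\infty}\limsup_{N\to\infty}\E O_N=0\qquad\text{for every }J. \label{eq:O}
\end{equation}

{\bf Step 2: there are low times on both sides of zero.} For $s<t$, we have $r(t)-r(s)\ge x(s)-x(t)-z(s)$. In the limit, $z(s)$ is stochastically smaller than $Z_H$. So for large $J$, with limiting probability close to one uniformly in $L>J$, the process $r$ increases by more than $1$ on each of $[-J,-J/2]$, $[-J/2,0]$ and $[0,J]$.

On this event $z(u)=0$ for some $u\in[-J,-J/2]$. If also $O_N+e_N<1$, then $y$ increases on the other two intervals. These contain low times $\sigma\le0\le\tau$. By \eqref{eq:low}, $z(\sigma)$ and $z(\tau)$ are at most $O_N+e_N$. Hence
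\begin{equation}
|q(0)-q(t)-z(0)|\le2O_N+e_N\qquad\text{for }t\in\{\sigma,\tau\}. \label{eq:two}
\end{equation}

{\bf Step 3: the typical queue length.} At time $0$, let $k=k_\delta$ and $\ell=\frac1N\sum_i\min\{Q_i,k\}$. All but $o_P(N)$ servers have $k$ or $k+1$ jobs, and $D_\delta=o_P(N)$. Thus, for every $j\ge1$,
\begin{equation}
F_{j+1}/N=\min\{1,(\ell-j+1)^+\}+o_P(1). \label{eq:prof}
\end{equation}
Also, $k_{1/2}\ge k-1$ with probability tending to one, and $k_{1/2}-D_{1/2}\le m\le k+1$. So $m$, $k$ and $\ell$ differ by $O_P(1)$.

Let $M=\max_{[T\sigma,T\tau]}m$, which is $O_P(w_N)$ by Lemma \ref{lem:path}. The same lemma gives $Q_i(0)-Q_i(T\sigma)\le\min\{Q_i(0),M\}$. Fewer than $\delta N$ servers have $Q_i(0)>k$, so
$$Q(0)-Q(T\sigma)\le N\ell+\delta NM.$$
At most $2\delta N$ servers have waiting jobs at time $T\tau$, and each has gained at most $M$ of them since time $0$. So
$$Q(0)-Q(T\tau)\ge N\ell-2\delta N(k+M).$$
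Both error terms are $o_P(b)$. By \eqref{eq:two}, $|\ell/w_N-z(0)|\le2O_N+o_P(1)$ on the event of Step 2. Moreover, $z(0)\Rightarrow\sup_{0\le t\le L}(B_H(t)-t)$. Let $N$, $L$ and $J$ tend to infinity in this order. By \eqref{eq:O},
$$\ell/w_N\Rightarrow Z_H .$$
With \eqref{eq:prof}, this proves the case $w<\infty$.

{\bf Step 4: the waiting time.} Let $w_N\to\infty$, so that $m/w_N\Rightarrow Z_H$. Poisson arrivals see the stationary state. When $m\ge1$, $W$ is the sum of $m-1$ independent service times and the remaining time $R^*$ of the service in progress. By the law of large numbers, it suffices to show that $R^*$ is tight.

Fix $a>1$ and an integer $n$. A job that arrives in $(0,1]$ with $R^*>a$ joins behind a service that starts by time $1$ and ends after time $a$. The expected number of such services is $\Lambda\theta(a-1)$. Jobs that join a server during one service find distinct queue lengths. Hence at most $2n+1$ of them find a length within $n$ of $m(0)$, and
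$$\Prob(R^*>a)\le(2n+1)\theta(a-1)+\sup_{0\le t\le1}\Prob(|m(t)-m(0)|>n).$$
At each of the times $0$ and $t$, all but $o_P(N)$ queues are within $O_P(1)$ of the minimum. Only $O_P(N)$ arrivals and departures occur in $(0,1]$. So $m(t)-m(0)$ is tight, uniformly in $t\le1$. Taking $n$ and then $a$ large finishes the proof. \hfill$\square$

\section{Conclusions}
For JSQ, I1F and Po$d$ with enough samples, a single truncated moment of the service distribution decides whether waiting vanishes. The zero-waiting guarantee of the exponential model is valid for all the distributions considered here up to the Halfin--Whitt regime. At heavier loads it can fail completely, and for power tails the steady state of JSQ is then governed by fractional Brownian motion.

Some questions remain. JIQ does not satisfy \eqref{P2} and is not covered. It leaves many jobs behind long services, so its threshold may be the one in Proposition \ref{prop}. Our results concern the probability of waiting and the waiting time of a typical job, and they give neither convergence rates nor bounds on $\E W$. Finally, assumption \eqref{eq:haz} excludes distributions with atoms or bounded support.

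\appendices

\section{Noise Estimates}\label{app:noise}
We use two facts. First, a counting process $K'$ with intensity at most $\beta$ satisfies
\begin{equation}
\E\exp\int\varphi\,dK'\le\exp\Big(\beta\int(e^\varphi-1)\Big)\qquad\text{for deterministic }\varphi\ge0. \label{eq:dom}
\end{equation}
Consequently, for a fixed bounded integrable $\varphi\ge0$ and $\eta>0$, w.o.p.
\begin{equation}
\int\varphi\,d(A+K)\le(c_0+1)N\int\varphi+\eta N. \label{eq:count}
\end{equation}

Second, routing does not depend on job sizes, so each duration can be drawn when its service starts. Fix $t_0$ and number the later services in the order in which they start. Condition on the history up to $t_0$, the remaining service times at $t_0$, all arrivals, the routing randomness, and $S_1,\dots,S_{j-1}$. Then $s_j$ is determined and $S_j$ is distributed as $S$. The terms $f(s_j,S_j)-\bar f(s_j)$ are therefore martingale differences, even given $A$. Their conditional variances are $u(s_j)$, where $u(s)=\operatorname{Var}f(s,S)$.

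\subsection{Proof of Lemma \ref{lem:noise}}
It suffices to treat functions that vanish for $s\le t_0$ and then let $t_0\to-\infty$. Write $\M(f)=\M_1+\M_2$, where $\M_1$ is the Poisson integral. The two parts are centered and uncorrelated, with variances $\Lambda\int\bar f^2$ and $\Lambda\int u$. These add up to $\sigma^2(f)$.

Let $|z|\le1/(4M)$. The inequality $e^y\le1+y+y^2$ for $|y|\le1$ gives
$$\E e^{z\M_1}\le e^{z^2\sigma^2(f)},\qquad \E\exp\Big(2z\M_2-4z^2\int u\,dK\Big)\le1.$$
By the Cauchy--Schwarz inequality and \eqref{eq:dom},
$$\E e^{z\M_2}\le\Big(\E\exp\Big(4z^2\int u\,dK\Big)\Big)^{1/2}\le e^{8c_0z^2\sigma^2(f)}.$$
One more use of the Cauchy--Schwarz inequality combines the two parts for $|z|\le1/(8M)$. \hfill$\square$

\subsection{Proof of Lemma \ref{lem:chain}}
For an interval $J$, let $f_J(s,x)$ be the length of $[s,s+x]\cap J$. Then $\int_J\xi=\M(f_J)$ and $0\le f_J\le|J|$. Lemma \ref{lem:noise} with $z=\pm1/(8(t+\sqrt{V(t)}))$ gives $\E\,\Xi(t)^4\le C(V(t)^2+t^4)$. Convexity gives $V(t)\le(t/T)V(T)$, and the first bound follows.

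Let $\Gamma_n$ be the sum of the fourth powers of the increments of $\Xi$ over the $2^n$ dyadic subintervals of $[0,T]$ of generation $n$. Then $\E\Gamma_n\le C2^{-n}(V(T)^2+T^4)$. Up to endpoints, every interval is a disjoint union of dyadic intervals, with at most two from each generation. Non-overlapping intervals use different dyadic intervals. By Minkowski's inequality,
$$\sup\Big(\sum_l|\Xi(t_l)-\Xi(u_l)|^4\Big)^{1/4}\le2\sum_{n\ge0}\Gamma_n^{1/4}.$$
The right side has fourth moment at most $C(V(T)^2+T^4)$. This proves the bound on the supremum. It also proves the bound on $\|\Xi\|_r$, because $(|y|-r)^+\le y^4/r^3$. \hfill$\square$

\subsection{Proof of Lemma \ref{lem:clt}}
The sum equals $\M(f)$ for $f=\sum_lc_lf_{J_l}$, and $\sup|f|\to0$. Discard the contribution of $s\le t_0$, where $t_0=t_0(N)$ is so negative that this contribution has variance $o(1)$. Reveal first the arrivals and then the durations $S_j$. The remaining sum is the terminal value of a martingale whose jumps are uniformly $o(1)$. By the martingale central limit theorem \cite[Ch.~VIII]{JS03}, it suffices that its predictable quadratic variation tends to $\sigma^2$ in probability. This variation is $\Lambda\int\bar f^2+\int u\,dK+o_P(1)$. So we must show that $\int u\,(dK-\Lambda\,ds)\to0$ in probability.

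Let $0\le a\le1$. Shifting an interval by $a$ changes it only on two intervals of length at most $1$. Hence
$$\sigma\big(f(\cdot+a,\cdot)-f\big)\le2\sqrt{V(1)}\sum_l|c_l|=O(N^{-1/2}).$$
By the Cauchy--Schwarz inequality, $\Lambda\int|u(s+a)-u(s)|\,ds=O(N^{-1/2})$. Up to an error that vanishes in $L^1$, we may thus replace $u(s)$ by $\int_0^1u(s+a)\,da$. The integral then becomes
$$\int u(t)\,\big(K(t-1,t]-\Lambda\big)\,dt.$$
Now $K(0,1]=A(0,1]-Q(1)+Q(0)$, so Lemma \ref{lem:flat} gives $\E|K(0,1]-\Lambda|=o(N)$. Since $\int u=O(1/N)$, the last integral tends to zero in $L^1$. \hfill$\square$

\section{Proof of Local Equilibrium}\label{app:local}
\subsection{Proof of Lemma \ref{lem:liou}}
{\bf Step 1: $q$ is bounded.} Let $\omega(L)=\sup_{|t-s|\le L}|q(t)-q(s)|$ and $\rho(a)=\E[S\,\ind\{S>a\}]=a\bar G(a)+\theta(a)$. Choose $a$ with $\rho(a)\le1/18$, so that $\E\min\{S,a\}\ge1/2$. Fix $L>a$ and assume $\omega(L)>0$. Choose any origin of time and normalize $q(0)=0$. Define
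$$\gamma(t)=3\omega(L)\Big(\bar G(\max\{t,a\})+\frac{2\rho(L)}L\Big),\qquad \beta(t)=\omega(a)+\int_0^t\gamma .$$
The function $\beta$ is concave and strictly increasing. We claim that $|q|<\beta$ on $(0,L]$. This is clear on $(0,a]$. If the claim fails, let $t\in(a,L]$ be the first positive time with $|q(t)|=\beta(t)$.

Suppose that $q(t)=\beta(t)$. If $S\le t$, then $q(t)-q(t-S)\ge\gamma(t)S$. If $S>t$, then $q(t)-q(t-S)\ge\gamma(t)t-\omega(S)$. Also, $\omega(S)\le\omega(L)$ for $S\le L$, and $\omega(S)\le2S\omega(L)/L$ for $S>L$. Therefore
$$\iota(t)\ge\gamma(t)\,\E\min\{S,t\}-\omega(L)\Big(\bar G(t)+\frac{2\rho(L)}L\Big)\ge\frac{\gamma(t)}2-\frac{\gamma(t)}3>0.$$
Since $\iota$ is continuous, $q$ is nonincreasing near $t$. This contradicts $q(s)<\beta(s)<q(t)$ for $0<s<t$. If instead $q(t)=-\beta(t)$, the same computation gives $\iota(t)<0$, which is also impossible.

The claim holds for every choice of origin. Hence
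$$\omega(L)\le\beta(L)\le\omega(a)+3\omega(L)\big(\rho(a)+2\rho(L)\big)\le\omega(a)+\omega(L)/2.$$
So $\omega(L)\le2\omega(a)$ for all $L$, and $q$ is bounded.

{\bf Step 2: $q$ is constant.} The function $\bar q(t)=\int_0^\infty\bar G(s)q(t-s)\,ds$ is bounded and has derivative $\iota\ge0$. Let $q_*$ be its limit at $-\infty$. Any locally uniform limit $\tilde q$ of translates $q(t_n+\cdot)$, with $t_n\to-\infty$, satisfies $\int\bar G(s)\tilde q(t-s)\,ds=q_*$ for all $t$. Differentiating, $\tilde q(t)=\E\tilde q(t-S)$. By the Choquet--Deny theorem \cite[Ch.~XI]{Fel71}, a bounded continuous solution of this equation is constant when $S$ is non-lattice. Thus $\tilde q\equiv q_*$, and by compactness $q(t)\to q_*$ as $t\to-\infty$.

Suppose that $q$ takes a value greater than $q_*$, and let $t$ be the first time that it takes this value. Then $q(s)<q(t)$ for all $s<t$. So $\iota(t)>0$, and $q$ is nonincreasing near $t$, a contradiction. Hence $q\le q_*$. Since $\bar q\ge q_*$, we conclude that $q\equiv q_*$. \hfill$\square$

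\subsection{Proof of Lemma \ref{lem:flat}}
For an integer $n$, let $\mathcal G_n$ be the event that the following hold for all points $s\le t$ of the grid $n^{-1}\mathbb Z\cap[-n,n]$:
\begin{enumerate}[(i)]
\item $(A+K)(s,t]\le(c_0+1)N(t-s)+N/n$;
\item $\int_{(-\infty,t-k]}\bar G(t-u)\,d(A+K)(u)\le(c_0+1)N\theta(k)+N/n$ for $k=1,\dots,n$;
\item $|\xi(t)|\le N/n$;
\item at most $N/n$ jobs arrive in $[-n,n]$, find $I\ge\Delta$, and are sent to a busy server.
\end{enumerate}
For each fixed $n$, the event $\mathcal G_n$ holds w.o.p. This follows from \eqref{eq:count} for (i) and (ii), from Lemma \ref{lem:noise} for (iii), and from \eqref{P1} and \eqref{eq:dom} for (iv). It suffices to find $n$ such that $\mathcal G_n$ implies the conclusion for all large $N$.

If there is no such $n$, choose for each $n$ a size $N=N_n\ge n$ and a path in $\mathcal G_n$ that violates the conclusion. Let $q_n(t)=(Q(t)-Q(0))/N$. By (i), a subsequence converges locally uniformly to a Lipschitz function $q$, which is not constant.

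We have
$$\int_{(t-k,t]}\bar G(t-u)\,dq_n(u)=\int_0^\infty[q_n(t)-q_n(t-\min\{x,k\})]\,g(x)\,dx.$$
By (ii), (iii) and \eqref{eq:conv}, it follows that $I(t)/N-\iota(t)\to0$ uniformly over the grid points in any compact set, where $\iota(t)=q(t)-\E q(t-S)$. In particular $\iota\ge0$.

Between consecutive grid points, $I$ falls by at most $(c_0+2)N/n$. So on a compact interval on which $\iota>0$, we have $I\ge\Delta$ throughout when $n$ is large. By (iv), $q$ is nonincreasing there. This contradicts Lemma \ref{lem:liou}. \hfill$\square$

\subsection{Proof of Lemma \ref{lem:haz}}
Let $\psi$ be bounded and measurable, and let $f(s,x)=\psi(-s)\ind\{s\le0<s+x\}$. At time $0$, \eqref{eq:gen} reads
$$\sum_{i:X_i\ge1}\psi(a_i)=\Lambda\int\psi\bar G-\int\bar f\,dQ+\M(f).$$
Choose a compactly supported step function $\varphi$ with $\int|\bar f-\varphi|\le\eta$. The following bounds hold w.o.p.: $|\M(f)|\le\eta N$ by Lemma \ref{lem:noise}, $|\int(\bar f-\varphi)\,dQ|\le(c_0+2)\eta N$ by \eqref{eq:count}, and $|\int\varphi\,dQ|\le\eta N$ by Lemma \ref{lem:flat}. So w.o.p.\ the left side is within any fixed positive multiple of $N$ of $\Lambda\int\psi\bar G$.

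Since $h>0$, there is $h_0>0$ with $\int\ind\{h\le h_0\}\bar G<\delta/4$. Put $c_\delta=h_0\delta/4$. Taking $\psi=\ind\{h\le h_0\}$ shows that w.o.p.\ at most $\delta N/2$ busy servers have hazard rate at most $h_0$. Then $\sum_{\mathcal A}h(a_i)\ge2c_\delta N$. Taking $\psi=h$ shows that w.o.p.\ the sum over all busy servers is at most $\Lambda+c_\delta N$. Subtraction gives the second bound. \hfill$\square$

\subsection{Proof of Lemma \ref{lem:idle}}
Fix $\gamma>0$. Let $J=(I-\lceil\gamma\Delta\rceil)^+$, $\varphi=\min\{1,(2F/(\delta N)-1)^+\}$ and $\Psi=\sum_{i:X_i=1}h(a_i)$. The bounded function $J^2\varphi$ changes as follows.
\begin{itemize}
\item A job is sent to an idle server at rate $\Lambda(1-p_1)$. The change is at most $(1-2J)\varphi$.
\item A job is sent to a busy server at rate $\Lambda p_1$. The change is at most $2J^2/(\delta N)\le2J/\delta$.
\item A server with one job finishes at total rate $\Psi$. The change is at most $(2J+1)\varphi$.
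\item Other completions do not increase the function.
\end{itemize}
The mean drift is zero at steady state, so
$$2\,\E[J\varphi(\Lambda-\Psi)]\le c_0N+(2+2/\delta)\Lambda\,\E[p_1J].$$
By \eqref{P1} and $\E J\le\Delta$, we have $\E[p_1J]=o(\Delta)$. If $\varphi>0$, then $F\ge\delta N/2$, and Lemma \ref{lem:haz} gives $\Lambda-\Psi\ge c_{\delta/2}N$ outside an event of exponentially small probability. Hence $\E[J\varphi]=O(1)+o(\Delta)$. Therefore
$$\E[I\,\ind\{F\ge\delta N\}]\le\lceil\gamma\Delta\rceil+\E[J\varphi]\le\gamma\Delta+o(\Delta),$$
and $\gamma$ is arbitrary. \hfill$\square$

\section{Proof of State Space Collapse}\label{app:ssc}
\subsection{Proof of Lemma \ref{lem:ssc}}
Write $k=k_\delta$ and $D=D_\delta$. If $D>0$, an arriving job joins a queue shorter than $k$. This leaves $k$ unchanged and reduces $D$ by one. An arrival can raise $k$ to $k'$ only by joining a queue of length $k'$. In that case all queues have at least $k'$ jobs, and $D$ remains zero.

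A completion cannot raise $k$. It raises $D$ by at most one, and only if $k\ge1$ and the server has at most $k$ jobs. When $k\ge1$, at least $\delta N$ servers have more than $k$ jobs. On the event $\mathcal G$ of Lemma \ref{lem:haz}, $D$ therefore increases at rate at most $\Lambda-c_\delta N$. Balancing the crossings between $\{D\le j\}$ and $\{D>j\}$ gives
$$\Lambda\,\Prob(D=j+1)\le(\Lambda-c_\delta N)\,\Prob(D=j)+\bar hN\,\Prob(D=j,\ \mathcal G^c).$$
Summing over $j\ge n$ gives $\Prob(D\ge n+1)\le(1-c_\delta)\Prob(D\ge n)+o(1)$. Hence $\limsup\Prob(D\ge n)\le(1-c_\delta)^n$. \hfill$\square$

\subsection{Proof of Lemma \ref{lem:path}}
A job arriving in $(s,t]$ joins a queue of length at most $M$, which then has at most $M$ waiting jobs. This proves the first statement.

At time $t$, at most $\delta N$ servers have more than $k$ jobs. Each of them has gained at most $M$ waiting jobs since any time in $[s,t]$. Every other server has at most $k-1$ waiting jobs. This bounds $Q(t)-\min Q$.

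To bound $M$, assume that $M\ge k$ and choose $u\in[s,t]$ with $m(u)=M$. Servers with at most $k$ jobs at time $t$ satisfy $Q_i(u)-Q_i(t)\ge M-k$. By the first statement, all others satisfy $Q_i(u)-Q_i(t)\ge-1$. Hence $\osc Q\ge(1-\delta)N(M-k)-\delta N$, which gives the bound because $\delta\le1/4$. \hfill$\square$

\section{Proof of the Corollary and the Proposition}\label{app:cor}
\subsection{Proof of Corollary \ref{cor}}
(i) Here $v(1/\eps)\to\E S^2/2\in(0,\infty)$, so $\kappa_N\to0$ exactly when $\Delta\to\infty$.

(ii) Write $\kappa_N=(N/\Delta^2)\,\eps v(1/\eps)$. Since $v(t)/t\to0$, the condition $\liminf\Delta/\sqrt N>0$ implies $\kappa_N\to0$.

If the condition fails, choose $N_1<N_2<\cdots$ with $\Delta^2/N\le4^{-j}$ at $N=N_j$. Let $t_j\ge1$ be the value of $1/\eps$ at $N_j$. Define
$$\theta(t)=\sum_{j\ge0}2^{-j-1}e^{-t/t_j},$$
where $t_0\in[1/2,1]$ is chosen so that $\theta'(0)=-1$. Then $\bar G=-\theta'$ is the tail of a mixture of exponential distributions with mean one and hazard rate in $(0,2]$. Since $v(t)/t\ge\theta(t)$, we get $\kappa_{N_j}\ge4^j2^{-j-1}e^{-1}\to\infty$.

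(iii) Integrating the tail gives $v(t)\asymp t^{2-\nu}$ and $V(t)\sim\Lambda C_\nu t^{3-\nu}$, where $C_\nu=2c/((\nu-1)(2-\nu)(3-\nu))$. Thus $\kappa_N\asymp N^{(3-\nu)\alpha-1}$, and Theorem \ref{thm:main} gives the threshold.

If $\alpha>1/(3-\nu)$, then $\alpha>1/2$. The solution of $V(T)=\Delta^2T^2$ satisfies $T^{\nu-1}\sim C_\nu N^{2\alpha-1}$. Therefore
$$w_N=\eps T\sim\big(C_\nu N^{(3-\nu)\alpha-1}\big)^{1/(\nu-1)},$$
and Theorem \ref{thm:limit}(b) applies with $H=(3-\nu)/2$. \hfill$\square$

\subsection{Proof of Proposition \ref{prop}}
Inequality \eqref{eq:cross} holds under every policy and shows that $\Delta\to\infty$ is necessary.

Conversely, let $\Delta\to\infty$ and reserve $n=\lceil\Delta+N/\Delta\rceil=o(N)$ servers. Send each job to an idle unreserved server if there is one, and otherwise to a uniformly chosen reserved server. The unreserved servers form an Erlang loss system, whose number of busy servers has a truncated Poisson distribution for every service distribution \cite{Sev57}. The number $I_0$ of idle unreserved servers therefore satisfies $\Prob(I_0=j+1)\le\frac{N-n}\Lambda\Prob(I_0=j)$. Comparison with a geometric distribution gives
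$$\E I_0\le\frac{N-n}{n-\Delta}<\Delta.$$
Jobs overflow at rate $\Lambda-(N-n-\E I_0)=n-\Delta+\E I_0<n$. Each reserved server thus has a stationary ergodic input of load less than one, and so has a stationary regime \cite{Loy62}. Only overflowing jobs can wait. Hence $\Prob(\mathcal W)\le n/\Lambda\to0$. \hfill$\square$

\end{document}
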